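\documentclass[final,3p,number]{elsarticle}
\usepackage{amssymb,amsmath,bm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cum}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\begin{frontmatter}
\title{Exact universal statistics of the response of a lossy chaotic reverberation chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this article, we solve the random matrix model for the spatial statistics of the field excited in a lossy chaotic cavity with time reversal symmetry. These statistics are governed by the phase rigidity of the response, whose distribution in reverberation chambers has so far been taken from simulations or from an ansatz. We derive it exactly, as a single integral, for any homogeneous absorption and any number of arbitrarily coupled antennas or absorbers. For homogeneous losses it is an elementary function of the modal overlap, and we also obtain the joint distribution of the real and imaginary parts of the field. Finally, we deduce the probability that an unstirred chaotic chamber meets the 5 to 6 dB requirement on the standard deviation of the power density. It is 23\% at the modal overlap 0.57 considered by Gros et al., and reaches 95\% at an overlap of 3.7. This yields a lowest usable frequency with a prescribed confidence level and no fitted parameter.
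\end{abstract}
\end{frontmatter}

\section{Introduction}

A reverberation chamber (RC) is meant to expose a device under test to a statistically uniform and isotropic field. When many resonances overlap, each field component is a circular complex Gaussian variable, in agreement with the continuous plane wave-spectrum hypothesis \cite{Hill}. Near the \emph{lowest usable frequency} (LUF), the modal overlap is of order one or smaller and this description fails \cite{Cozza}.

Gros et al.\ \cite{Gros2014} showed numerically that a half-sphere and two spherical caps give an RC the universal statistics of a chaotic cavity \cite{BGS,Berry} within its first few hundred modes. Assuming real modes of equal bandwidths, they then computed the response at a modal overlap of $0.57$. They found it spatially Gaussian, with unequal variances for the real and imaginary parts. They compared the standard deviation of the power density with the 5 to 6 dB expected of a well-stirred RC \cite{Mitra}, and suggested that a chaotic RC has a reduced LUF even without stirring. To turn this observation into a prediction, one needs the distribution of the imbalance between the two variances, which is measured by the \emph{phase rigidity} $\rho$ and changes with frequency and configuration.

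The intensity distribution at fixed $\rho$ is that of Pnini and Shapiro \cite{Pnini}. Brouwer \cite{Brouwer} obtained the distribution of $\rho$ for ideal leads without absorption, and his theory was tested in \cite{Kim}. For lossy RCs, this distribution has been extracted from random matrix simulations \cite{Gros2016} or represented by an ansatz depending on the modal overlap \cite{Gros2019a,Gros2019b}. The perturbative result of \cite{Poli} concerns individual resonance states rather than the response. With absorption, exact results are available for the transmission between two points: the variance of the power \cite{RFW}, integral representations for off-diagonal scattering matrix elements \cite{Kumar}, and the separate distributions of the real and imaginary parts of the Green's function \cite{BFF}, whose joint distribution was left open there. The statistics of the intensity at several points were derived for \emph{broken} time reversal symmetry \cite{FS}, where there is no phase rigidity. A recent review is given in \cite{Review}.

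In the present paper, we derive the distribution of $|\rho|$ for arbitrary homogeneous and localised losses, with no assumption of weak coupling, real modes or equal bandwidths. The model of \cite{Gros2014}, the lossy channels of \cite{Gros2016} and the ideal leads of \cite{Brouwer} are special cases. The results are exact for large random matrices. As usual, their application to an actual cavity rests on the conjectures of \cite{BGS,Berry}.

In the following section, we define the model, state the distribution and derive it. We use the Kac--Rice formula, which has recently been applied to eigenvectors of random matrices \cite{KacRice,FSS}, together with a splitting of the matrix into blocks of sizes $2$ and $N-2$, as in \cite{FN,BFF}. In the final section, we specialise to homogeneous losses and draw the consequences for the LUF.

\section{Spatial statistics of the response}

\subsection{Universal distribution of the phase rigidity in lossy chaotic cavities}

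We use the effective Hamiltonian formalism \cite{VWZ,Gros2016}. The lossless cavity is represented by an $N\times N$ matrix $H$ of the Gaussian Orthogonal Ensemble (GOE), with $\E H_{jk}H_{lm}=\delta_{jl}\delta_{km}+\delta_{jm}\delta_{kl}$. The working frequency is at the centre of the spectrum, where the mean spacing is $\pi/\sqrt N$. The response is
\begin{equation}\label{model}
\bm\psi=\mathcal H^{-1}\bm e,\qquad \mathcal H=H-i\Gamma,\qquad
\Gamma=\frac{a}{2\sqrt N}+\sqrt N\sum_{c=1}^M\kappa_c\,\bm w_c\bm w_c^T .
\end{equation}
The first term of $\Gamma$ gives all modes the same bandwidth, corresponding to a modal overlap $d=a/\pi$. The real orthonormal vectors $\bm w_c$ describe $M$ loss channels (antennas or absorbers) with couplings $\kappa_c>0$. We assume that $a\geq0$ and $M\geq0$ are not both zero. The source $\bm e$ is a real standard Gaussian vector independent of $H$, which expresses the ergodicity of the modes. Likewise, a Cartesian component of the field far from the source is $E=\bm o^T\bm\psi/\sqrt N$, with an independent real standard Gaussian vector $\bm o$ for each component and each of a set of distant points. For $M=0$, this is the random matrix form of the modal expansion used in \cite{Gros2014}.

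For a given response, $E$ is Gaussian and its normalised intensity distribution depends only on the modulus of $\rho=\bm\psi^T\bm\psi/\bm\psi^\dagger\bm\psi$. We write
\begin{equation}
\rho=e^{i\theta}\tanh\tau,\qquad \xi=\cosh\tau=\frac1{\sqrt{1-|\rho|^2}},\qquad s=\sinh\tau .
\end{equation}
A circular Gaussian field has $\xi=1$ and a standing wave has $\xi=\infty$. Adding a multiple of $\bm e\bm e^T$ to $\Gamma$ only multiplies $\bm\psi$ by a number. Hence $\xi$ does not depend on the coupling of the emitting antenna, which is not counted among the $M$ channels.

The losses will enter through the single function
\begin{equation}
F(\xi)=e^{a\xi}\prod_{c=1}^M(g_c+\xi),\qquad g_c=\tfrac12(\kappa_c^{-1}+\kappa_c),
\end{equation}
from which we define, a prime denoting a derivative,
\begin{equation}
A_1=\frac{F'(\xi)}{F(\xi)},\qquad A_2=-A_1',\qquad \ell=\xi A_1-s^2A_2,\qquad
J_k=\int_{-1}^1\frac{(1-\lambda^2)F(\lambda)}{(\xi-\lambda)^k}\,d\lambda .
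\end{equation}
Our main result is the following. \emph{As $N\to\infty$ at fixed $a$, $M$ and $\kappa_c$, the probability that $(1-|\rho|^2)^{-1/2}$ exceeds a given value $\xi>1$ tends to}
\begin{equation}\label{main}
T(\xi)=\frac{s^2}{4F(\xi)}\Big[(A_1\ell-\ell')J_1+3(1+\ell+\xi A_1)J_2+(6\xi-2s^2A_1)J_3-6s^2J_4\Big].
\end{equation}
The rest of this section establishes it.

\subsection{From the random matrix to the field}

Let $\bm\psi=\bm x+i\bm y$. The response is the unique zero of the Gaussian field
$\bm Z(\bm x,\bm y)=(H\bm x+\Gamma\bm y-\bm e,\;H\bm y-\Gamma\bm x)$.
The Kac--Rice formula \cite[Theorem 6.2]{AW} applies to a smooth Gaussian field which has a non-degenerate distribution at each point and almost surely no degenerate zero. It states that the mean density of zeros is the probability density of $\bm Z$ at $0$, multiplied by the conditional mean of the absolute Jacobian given $\bm Z=0$. Here the distribution is non-degenerate for $\bm y\neq0$, and the Jacobian $|\det\mathcal H|^2$ is almost surely non-zero.

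Linearly independent vectors $\bm x,\bm y$ can be written as
\begin{equation}
\bm y=\frac rq\,\bm v,\qquad \bm x=p\,\bm y+r\,\bm u,\qquad r=\frac{\sqrt N}{b},
\end{equation}
with $b,q>0$, $p$ real and $(\bm u,\bm v)$ an orthonormal frame. The volume element is
\begin{equation}\label{vol}
d\bm x\,d\bm y=\frac{2^N\pi^{N-1}}{(N-2)!}\,|\bm y|^Nr^N\,\frac{db}{b}\,\frac{dp\,dq}{q^2}\,d(\bm u,\bm v),
\end{equation}
where $d(\bm u,\bm v)$ is the uniform probability measure and the constant is the product of the areas of the unit spheres in $\mathbb R^N$ and $\mathbb R^{N-1}$. Computing $\bm\psi^T\bm\psi$ and $\bm\psi^\dagger\bm\psi$ gives
\begin{equation}\label{polar}
\xi=\frac{1+p^2+q^2}{2q},\qquad \frac1q=\xi-s\cos\theta,\qquad p=qs\sin\theta,\qquad \frac{dp\,dq}{q^2}=d\xi\,d\theta .
\end{equation}
In principal axes, $\bm\psi=\sqrt{N\delta}\,e^{i\theta/2}(e^{\tau/2}\bm u_1+ie^{-\tau/2}\bm u_2)$ with $\delta=1/(b^2q)$. The frame $(\bm u_1,\bm u_2)$ is again uniform, so the density of the variables $n_{cj}=\sqrt N\,\bm w_c^T\bm u_j$ tends to that of independent standard Gaussians. We set
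\begin{equation}
\varphi_c=e^{\tau/2}n_{c1}+ie^{-\tau/2}n_{c2},\qquad
L=\frac{\bm\psi^\dagger\Gamma\bm\psi}{\sqrt N\,\delta}=a\xi+\sum_c\kappa_c|\varphi_c|^2 .
\end{equation}

Since $H\bm v$ has covariance $1+\bm v\bm v^T$, the density at $0$ of the second component of $\bm Z$ is
\begin{equation}\label{d1}
\frac{(2\pi)^{-N/2}}{\sqrt2\,|\bm y|^N}\exp\left[-\frac{|\Gamma\bm x|^2}{2|\bm y|^2}+\frac{(\bm y^T\Gamma\bm x)^2}{4|\bm y|^4}\right].
\end{equation}
When this component vanishes, $H\bm x+\Gamma\bm y=rH\bm u+\bm j$ with $\bm j=p\Gamma\bm x+\Gamma\bm y$. The projection of this vector on $\bm v$ is fixed, and equals $\bm\psi^\dagger\Gamma\bm\psi/|\bm y|=L/b$. Let $\perp$ denote the restriction to the space orthogonal to $\bm u$ and $\bm v$. The variables $\bm u^TH\bm u$, $(H\bm u)_\perp$ and $H_\perp$ are independent of each other and of $H\bm v$. The conditional density at $0$ of the first component of $\bm Z$ is therefore
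\begin{equation}\label{d2}
\frac{(2\pi)^{-N/2}}{(1+2r^2)^{1/2}(1+r^2)^{N/2-1}}\exp\left[-\frac{L^2}{2b^2}-\frac{j_u^2}{2(1+2r^2)}-\frac{|\bm j_\perp|^2}{2(1+r^2)}\right].
\end{equation}
Given $\bm Z=0$, $H_\perp$ is a GOE matrix of size $N-2$ and $e_v=L/b$. The components $e_u$ and $\bm e_\perp$ are Gaussian, independent of each other and of $H_\perp$. Their means are $j_u/(1+2r^2)$ and $\bm j_\perp/(1+r^2)$, and their variances are $2r^2/(1+2r^2)$ and $r^2/(1+r^2)$.

We now let $N\to\infty$ at fixed $b,p,q,n_{cj}$. These means tend to $0$ and these variances to $1$. The second terms in the exponents of (\ref{d1}) and (\ref{d2}) vanish, while
\begin{equation}
\frac{|\Gamma\bm x|^2}{|\bm y|^2}+\frac{|\bm j_\perp|^2}{1+r^2}\;\to\;\Sigma=\sum_c\kappa_c^2\big(e^{2\tau}n_{c1}^2+e^{-2\tau}n_{c2}^2\big).
\end{equation}
Indeed, in the frame $(\bm u,\bm v)$, channel $c$ contributes $\kappa_c^2|\mathsf M\bm n_c|^2$, where
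$\mathsf M=\left(\begin{smallmatrix}q&p\\p&(1+p^2)/q\end{smallmatrix}\right)$
is the matrix of the quadratic form $|\varphi_c|^2$ and has eigenvalues $e^{\pm\tau}$. Multiplying (\ref{vol}), (\ref{d1}) and (\ref{d2}), we find that the density of the response with respect to $db\,d\xi\,d\theta\,d(\bm u,\bm v)$ is asymptotic to
\begin{equation}\label{dens}
\frac{\sqrt N}{2\pi(N-2)!\,b^2}\exp\left[-\frac{b^2}2-\frac{L^2}{2b^2}-\frac\Sigma2\right]\E\big(|\det\mathcal H|^2\,\big|\,\bm Z=0\big).
\end{equation}

\subsection{From finite matrices to the universal regime}

When $\bm Z=0$, one has $\mathcal H\bm\psi=\bm e$ and $\mathcal H\bm y=\Gamma\bm\psi^*$. Replacing the basis vectors $(\bm u,\bm v)$ by $(\bm\psi,\bm y)$ gives $\det\mathcal H=(N\delta)^{-2}\det(\mathcal B+H_\perp)$, with the symmetric matrix
\begin{equation}
\mathcal B=\begin{pmatrix}\bm\psi^T\bm e&\bm y^T\bm e&\bm e_\perp^T\\
\bm y^T\bm e&\bm y^T\Gamma\bm\psi^*&(\Gamma\bm\psi^*)_\perp^T\\
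\bm e_\perp&(\Gamma\bm\psi^*)_\perp&-i\Gamma_\perp\end{pmatrix}.
\end{equation}
Its entries are
\begin{align}
\bm\psi^T\bm e&=\sqrt N\,[e_u/b+(p+i)\delta L],&
\bm y^T\Gamma\bm\psi^*&=-\tfrac i2\sqrt N\,\delta\Big[L-e^{-i\theta}\Big(as+\sum_c\kappa_c\varphi_c^{*2}\Big)\Big],\nonumber\\
\bm y^T\bm e&=\sqrt N\,\delta L,&
(\Gamma\bm\psi^*)_\perp&=\sqrt{N\delta}\,e^{-i\theta/2}\sum_c\kappa_c\varphi_c^*\,\bm w_{c\perp}.
\end{align}

The average over $H_\perp$ follows from a duality of the type found by Br\'ezin and Hikami \cite{BH}. With $\Pi$ the projector on the last $N-2$ coordinates,
\begin{equation}\label{dual}
\E|\det(\mathcal B+H_\perp)|^2=\E\det\begin{pmatrix}\mathcal B+it_1\Pi&z\Pi\\-z\Pi&\mathcal B^*+it_2\Pi\end{pmatrix},\qquad z=\sqrt{|z_1|^2+|z_2|^2},
\end{equation}
where $t_1,t_2$ (real) and $z_1,z_2$ (complex) are independent standard Gaussians. To prove it, write the two determinants on the left as Grassmann integrals over $\bar\eta_1,\eta_1$ and $\bar\eta_2,\eta_2$. The GOE average produces the exponential of
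\[
-\tfrac12(\bar\eta_1\cdot\eta_1)^2-\tfrac12(\bar\eta_2\cdot\eta_2)^2-(\bar\eta_1\cdot\eta_2)(\bar\eta_2\cdot\eta_1)-(\bar\eta_1\cdot\bar\eta_2)(\eta_1\cdot\eta_2),
\]
with scalar products restricted to $\perp$. This equals the mean of the exponential of
\[
it_1\bar\eta_1\cdot\eta_1+it_2\bar\eta_2\cdot\eta_2+\bar\eta_1\cdot(z_1\eta_2+z_2\bar\eta_2)-(z_1^*\bar\eta_2-z_2^*\eta_2)\cdot\eta_1 .
\]
Take the two brackets, divided by $z$, as the new $\eta_2$ and $\bar\eta_2$. This change has unit Jacobian and preserves $\bar\eta_2^TC\eta_2$ for every symmetric matrix $C$, which gives (\ref{dual}).

Let $t_\pm=(t_2\pm t_1)/2$, $R=t_-^2+z^2$, $\lambda=t_-/\sqrt R$ and $\mu=\sqrt{1-\lambda^2}$. The variables $t_+$, $R$ and $\lambda$ are independent, with densities $e^{-t_+^2}/\sqrt\pi$, $4R^{3/2}e^{-R}/(3\sqrt\pi)$ and $3\mu^2/4$. There are $n=N-M-3$ directions of $\perp$ orthogonal to $\bm e_\perp$ and to the channels. They contribute to (\ref{dual}) the factor
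\begin{equation}\label{bulk}
\big[R-t_+^2+a\lambda\sqrt{R/N}+a^2/(4N)\big]^n .
\end{equation}
The remaining determinant has the fixed size $2(M+3)$. It equals $N^{M+3}$ times a polynomial in $(t_\pm,z)/\sqrt N$. The coefficients of this polynomial have bounded moments, and they converge because $\bm e_\perp/\sqrt N$ and the $\bm w_{c\perp}$ become orthonormal. Laplace's method therefore applies. Since $R+t_+^2=|R-t_+^2|+2\min(R,t_+^2)$, the integral concentrates on $|R-t_+^2|=N+O(\sqrt N)$ and $\min(R,t_+^2)=O(1)$. The branch $t_+^2\simeq N$ is smaller than the branch $R\simeq N$ by a factor $O(N^{-2})$. On the latter, (\ref{bulk}) is asymptotic to $R^ne^{a\lambda-t_+^2}$, and
\begin{equation}\label{const}
N^{M+3}\,\E\big(R^ne^{-t_+^2}\big)\sim\frac{4}{3\sqrt{2\pi}}\,(N-2)!\,N^{7/2}.
\end{equation}

In the remaining determinant, divided by $N^{M+3}$, channel $c$ has the limiting block
\[
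\begin{pmatrix}-i(\kappa_c+\lambda)&\mu\\-\mu&i(\kappa_c+\lambda)\end{pmatrix},
\]
whose determinant is $2\kappa_c(g_c+\lambda)$. The direction of $\bm e_\perp$ has the same block with $\kappa_c$ replaced by $0$, and determinant $1$. Eliminating these blocks leaves the Schur complement
\begin{equation}
\mathcal D=\det\begin{pmatrix}\zeta&\delta L&\mu&0\\ \delta L&\delta\gamma&0&\mu\delta W/2\\
-\mu&0&\zeta^*&\delta L\\0&-\mu\delta W/2&\delta L&\delta\gamma^*\end{pmatrix},\qquad
\begin{aligned}\zeta&=e_u/b+(p+i)\delta L-i\lambda,\\ \gamma&=-\tfrac i2\big(L-e^{-i\theta}S^*\big),\end{aligned}
\end{equation}
where, with $\beta_c=1/(g_c+\lambda)$ and $h_c=g_c-\kappa_c$ (so that $h_c^2=g_c^2-1$),
\begin{equation}
S=as+\sum_ch_c\beta_c\kappa_c\varphi_c^2,\qquad W=\sum_c\beta_c\kappa_c|\varphi_c|^2 .
\end{equation}
Explicitly,
\[
\delta^{-2}\mathcal D=|\zeta\gamma-\delta L^2|^2+\mu^2\big(|\gamma|^2+\delta WL^2+\tfrac14W^2|\zeta|^2\big)+\tfrac14\mu^4W^2\;\geq0 .
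\]
With $\Omega=|\gamma|^2+\mu^2W^2/4$, the mean of $\delta^{-4}\mathcal D$ over $e_u$ is
\begin{equation}\label{I}
\mathcal I=q^2\Omega(b^2+b^4)+L^2\big\{(1+p^2)\Omega-2L\re[(p+i)\gamma]+L^2\big\}+b^2qL\big\{\mu^2WL-2\lambda(\Omega+L\im\gamma)\big\}.
\end{equation}
Inserting (\ref{const}) in (\ref{dens}), all factors depending on $N$ cancel. We obtain the limiting density with respect to $db\,d\xi\,d\theta$:
\begin{equation}\label{joint}
P(b,\xi,\theta)=\frac{e^{-b^2/2}}{(2\pi)^{3/2}b^2}\int_{-1}^1d\lambda\,\mu^2F(\lambda)\int\prod_c\Big(\frac{\kappa_c}{\pi}e^{-|\bm n_c|^2/2}d^2n_c\Big)\,e^{-\Sigma/2-L^2/(2b^2)}\,\mathcal I .
\end{equation}
The limit has been taken under the integral over the $\bm n_c$. By Fatou's lemma, (\ref{joint}) is in any case a lower bound for the lower limit of the densities at finite $N$. We show below that its total mass is exactly $1$. It then follows, as in Scheff\'e's lemma, that the distribution of $(b,\xi,\theta)$ converges to (\ref{joint}) in total variation.

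\subsection{From the field to its phase rigidity}

The integral over $b$ follows from
\begin{equation}\label{bint}
\int_0^\infty\{b^{-2},\,1,\,b^2,\,b^4\}\,e^{-b^2/2-L^2/(2b^2)}\,db=\sqrt{\pi/2}\;e^{-L}\,\{L^{-1},\,1,\,1+L,\,3+3L+L^2\}.
\end{equation}
With $D=\xi-\lambda$ and $1+p^2+q^2=2q\xi$, it leaves $\sqrt{\pi/2}\,e^{-L}$ times
\[
2q(q+DL)\Omega+L^3-2L^2\re[(p+i)\gamma]+qL^2(\mu^2W-2\lambda\im\gamma).
\]
The quantities $L$, $S$ and $W$ do not depend on $\theta$. By (\ref{polar}), the angular means of $q$, $q^2$ and $q^2\cos\theta$ are $1$, $\xi$ and $s$, and those of $q\cos\theta$ and $p\sin\theta$ both equal $s/(1+\xi)$. The angular mean of the last expression is thus
\begin{equation}\label{poly}
\mathcal P=\tfrac12(\xi+DL)\big(L^2+|S|^2+\mu^2W^2\big)-sL(1+L)\re S+\mu^2L^2W+\lambda L^3 .
\end{equation}
The factor $e^{-L}$ completes the squares in the weight of the $n_{cj}$. These become independent Gaussians, with standard deviations $1/(1+\kappa_ce^{\tau})$ for $j=1$ and $1/(1+\kappa_ce^{-\tau})$ for $j=2$. We denote the corresponding average by $\langle\cdot\rangle$. Since $(1+\kappa_ce^\tau)(1+\kappa_ce^{-\tau})=2\kappa_c(g_c+\xi)$, the density of $\xi$ reads
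\begin{equation}\label{Pxi}
P(\xi)=\frac1{2F(\xi)}\int_{-1}^1\mu^2F(\lambda)\,\langle\mathcal P\rangle\,d\lambda .
\end{equation}

To evaluate $\langle\mathcal P\rangle$, let $\omega=1-\xi\lambda$ and define a vector $\bm K$ by
\begin{equation}
\begin{pmatrix}K_1\\K_2\end{pmatrix}=\frac1D\begin{pmatrix}-\omega&s\mu\\s\mu&\omega\end{pmatrix}\begin{pmatrix}sL-D\re S\\ \mu(L+DW)\end{pmatrix},\qquad K_3=D\im S .
\end{equation}
This transformation is orthogonal because $\omega^2+s^2\mu^2=D^2$, and (\ref{poly}) becomes
\begin{equation}\label{polyK}
\mathcal P=\frac{\xi+DL}{2D^2}\,|\bm K|^2+\frac{L^2}{D}-\frac{L(sK_1+\mu K_2)}{D^2}.
\end{equation}
Let $\alpha_c=1/(g_c+\xi)$ and $\ell_c=\xi\alpha_c-s^2\alpha_c^2$, so that $A_1=a+\sum_c\alpha_c$, $A_2=\sum_c\alpha_c^2$ and $\ell=a\xi+\sum_c\ell_c$. By Wick's theorem, the quadratic forms $L_c=\kappa_c|\varphi_c|^2$ and $S_c=\kappa_c\varphi_c^2$ have means $\ell_c$ and $h_cs\alpha_c^2$, and joint cumulants
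\begin{align*}
\cum{L_c,L_c}&=2\ell_c^2-\alpha_c^2,&\cum{L_c,L_c,L_c}&=8\ell_c^3-6\ell_c\alpha_c^2,\\
\cum{L_c,S_c}&=2\ell_c\langle S_c\rangle,&\cum{L_c,L_c,S_c}&=(8\ell_c^2-2\alpha_c^2)\langle S_c\rangle,\\
\cum{S_c,S_c^*}&=2\ell_c^2,&\cum{L_c,S_c,S_c^*}&=8\ell_c^3-4\ell_c\alpha_c^2 .
\end{align*}
Cumulants add over the channels. We simplify them with the identities
\begin{gather}
h_c^2s^2\alpha_c^4=\ell_c^2-\alpha_c^2,\qquad s^2\alpha_c^2+\mu^2\beta_c^2+D^2h_c^2\alpha_c^2\beta_c^2=2D\beta_c\ell_c,\nonumber\\
D\alpha_c\beta_c=\beta_c-\alpha_c,\qquad D^2\beta_c\ell_c=\omega\beta_c+s^2\alpha_c-D\ell_c,\label{pf}
\end{gather}
and introduce
\[
B=\frac{F'(\lambda)}{F(\lambda)},\qquad U=\sum_c\alpha_c\beta_c,\qquad V=\sum_c\beta_c\ell_c,\qquad X=\sum_c\alpha_c\ell_c,\qquad Y=\sum_c\ell_c^2 .
\]
This gives $\langle L\rangle=\ell$, $\cum{L,L}=2Y-A_2$, $\langle\bm K\rangle=(sA_1,\mu B,0)$, and
\begin{align*}
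\cum{L,\bm K}&=\big(2sX-s(\mu^2U-\omega A_2)/D,\;\mu V,\;0\big),\\
\sum_j\cum{K_j,K_j}&=4DV-s^2A_2+\mu^2\partial_\lambda B,\\
\sum_j\cum{L,K_j,K_j}&=\sum_c\big[D\beta_c(12\ell_c^2-4\alpha_c^2)-2\ell_c(s^2\alpha_c^2+\mu^2\beta_c^2)\big]\\
&=12(\omega V+s^2X)/D-10Y-4(U-A_2)-2\xi X+2\mu^2\partial_\lambda V .
\end{align*}
Inserting these in (\ref{polyK}) yields $\langle\mathcal P\rangle=G_1+G_2$, where $G_2$ collects the terms containing $B$, $U$ or $V$. With $F$ evaluated at $\lambda$,
\begin{align}
G_1={}&\frac{s^2(\xi+D\ell)(A_1^2-A_2)}{2D^2}+\frac{s^2(DA_1-1)}{D^2}\Big(2X+\frac{\omega A_2}{D}\Big)+\frac{s^2(6X-\ell A_1)}{D^2}+\frac{\ell^2+A_2-\xi X-3Y}{D},\\
G_2={}&\frac{\mu^2(\xi+D\ell)}{2D^2}\frac{F''}{F}-\frac{\mu^2\ell}{D^2}\frac{F'}{F}+\frac{\mu^2}{D}\frac{\partial_\lambda(FV)}{F}
+\Big(2\ell+\frac{2\xi}D+\frac{6\omega-\mu^2}{D^2}\Big)V\nonumber\\
&+\Big(\frac{s^2\mu^2(1-DA_1)}{D^3}-\frac2D\Big)U .
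\end{align}

We now integrate $\mu^2FG_2$ by parts over $\lambda$. The factors $\mu^2$ cancel all boundary terms. Removing the derivative from $FV$ turns the coefficient of $V$ into $2\ell+2+4\mu^2/D^2$. From (\ref{pf}) we then substitute $DU=B-A_1$ and $D^2V=\omega B+s^2A_1-D\ell$, and remove the derivatives from $F$. Using $\mu^2=2\xi D-D^2-s^2$ and $\omega=\xi D-s^2$, we find that $G_2$ can be replaced in (\ref{Pxi}) by
\begin{align}
\widetilde G_2={}&-\frac{2\ell^2}{D}+\frac{2s^2A_1\ell}{D^2}+\frac{s^2\mu^2A_1^2}{D^3}+\Big(\frac1D-\frac{8\xi}{D^2}+\frac{5s^2}{D^3}\Big)\ell\nonumber\\
&+\Big(\frac2{D^2}+\frac{8\xi s^2}{D^3}-\frac{6s^4}{D^4}\Big)A_1+\frac{3(\mu^2\xi D-4\omega^2)}{D^5}.
\end{align}
The remaining sums are eliminated with the definition of $\ell$ and its first two derivatives,
\[
s^2A_2=\xi A_1-\ell,\qquad 2X=A_1-\xi A_2-\ell',\qquad 6Y=2\xi X+4A_2-s^2\ell'' .
\]
The terms in $\ell^2$ cancel. In terms of $\Phi=1/F(\xi)$ and $\Psi=\ell/F(\xi)$, what is left is a total derivative at fixed $\lambda$:
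\begin{align}
(G_1+\widetilde G_2)\Phi={}&\frac{s^2}{2D}\Psi''+\Big(\frac\xi D-\frac{2s^2}{D^2}\Big)\Psi'+\Big(\frac{3s^2}{D^3}-\frac{3\xi}{D^2}\Big)\Psi+\Big(\frac{3\xi s^2}{2D^2}-\frac{s^4}{D^3}\Big)\Phi''\nonumber\\
&+\Big(\frac{3\xi^2}{D^2}-\frac{10\xi s^2}{D^3}+\frac{6s^4}{D^4}\Big)\Phi'-\Big(\frac{3\xi}{D^2}+\frac{6\xi^2}{D^3}-\frac{21\xi s^2}{D^4}+\frac{12s^4}{D^5}\Big)\Phi\nonumber\\
={}&\frac{\partial}{\partial\xi}\left\{\frac{s^2}2\left[\frac{\Psi'}D-\frac{3\Psi}{D^2}+\Big(\frac{3\xi}{D^2}-\frac{2s^2}{D^3}\Big)\Phi'-\Big(\frac3{D^2}+\frac{6\xi}{D^3}-\frac{6s^2}{D^4}\Big)\Phi\right]\right\}.
\end{align}
Since $\Phi'=-A_1\Phi$ and $\Psi'=(\ell'-A_1\ell)\Phi$, Eq.~(\ref{Pxi}) becomes $P(\xi)=-T'(\xi)$, with $T$ given by (\ref{main}).

It remains to compute the total mass. When $\xi\to\infty$, $F(\xi)T(\xi)$ grows at most polynomially if $a>0$ and is bounded if $a=0$, so that $T\to0$. When $\xi\to1$, the quantities $s^2J_1$, $s^2J_2$ and $s^4J_3$ vanish, whereas $s^2J_3\to2F(1)$ and $s^4J_4\to4F(1)/3$. Hence $T\to(12-8)/4=1$. The density (\ref{joint}) thus has total mass $1$, which completes the proof of (\ref{joint}) and (\ref{main}).

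\subsection{From ideal to weakly coupled channels}

For $a=0$ and $M$ ideal channels ($\kappa_c=1$), one has $S=0$ and $W=L/(1+\lambda)$, and $(1+\xi)L$ is a gamma variable of order $M$. Equation (\ref{Pxi}) then gives
\begin{equation}
T(\xi)=\frac{\xi+M+1}{M+2}\left(\frac2{\xi+1}\right)^{M+1}.
\end{equation}
For $M=1$, this corresponds to the density $(6+2\xi)/[3\pi(1+1/\xi)^3]$ per unit area of the $\rho$ plane, which is Brouwer's result for two single-mode leads \cite{Brouwer}. For $a=0$ and arbitrary couplings, (\ref{main}) has the algebraic tail
\begin{equation}
T(\xi)\sim\frac{M+3}{4\,\xi^M}\int_{-1}^1(1-\lambda^2)F(\lambda)\,d\lambda,\qquad\xi\to\infty .
\end{equation}
The frequency of nearly standing responses is then controlled by the number of channels.

For many weak channels with $2\sum_c\kappa_c=\pi d$ fixed, $F(\xi)/F(0)$ tends to $e^{\pi d\xi}$. The losses become homogeneous and only $d$ matters, as observed in simulations \cite{Gros2019b}.

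\section{Response at finite modal overlap: towards a quantitative LUF in chaotic RCs}

We now take homogeneous losses, as in \cite{Gros2014}. For a chamber of volume $\mathcal V$ and quality factor $Q$ excited at frequency $f$,
\begin{equation}\label{overlap}
a=\pi d,\qquad d=\frac{8\pi\mathcal Vf^3}{c_0^3\,Q},
\end{equation}
where $c_0$ is the speed of light. Here $L=a\xi$, $S=as$ and $W=0$, so that $\mathcal P=a^2\xi(1+a\xi+a\lambda)/2$. With $\chi=\cosh a-(\sinh a)/a$, Eq.~(\ref{Pxi}) gives
\begin{equation}\label{hom}
P(\xi)=\xi\,e^{-a\xi}\big[(a\xi-2)\chi+a\sinh a\big],\qquad
T(\xi)=e^{-a\xi}\Big[\chi\,\xi^2+(1+a\xi)\frac{\sinh a}{a}\Big].
\end{equation}
This replaces the ansatz used in \cite{Gros2019a,Gros2019b}. For instance, let $\tilde I$ be the intensity of a field component divided by its spatial mean. Averaging the distribution of \cite{Pnini} over the responses gives
\begin{equation}
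P_I(\tilde I)=\int_1^\infty P(\xi)\,\xi\,e^{-\xi^2\tilde I}\,I_0(\xi s\tilde I)\,d\xi,
\end{equation}
where $I_0$ is the modified Bessel function. With $P=-T'$ from (\ref{main}), the same formula holds for arbitrary losses.

The fluctuations of the field strength are also contained in (\ref{joint}). For homogeneous losses $\gamma=a(p-i)/(2q)$, and the integral over $\lambda$ gives
\begin{equation}\label{jointhom}
P(b,\xi,\theta)=\frac{e^{-b^2/2-a^2\xi^2/(2b^2)}}{(2\pi)^{3/2}}\Big[\chi(1+p^2)(1+b^2)+\chi\frac{a^2\xi^2q^2}{b^2}+2\xi q\,(a\sinh a-3\chi)\Big].
\end{equation}
Given $(b,p,q)$, the field components at distant points are independent copies of $E=[o_1+(p+i)o_2/q]/b$, with $o_1,o_2$ independent standard Gaussians. Equation (\ref{jointhom}) therefore determines the joint statistics at any number of points. At one point, the conditional density of $E$ is $b^2q\,e^{-b^2(k^2-1)/2}/(2\pi)$, where $k^2=1+(\re E-p\im E)^2+q^2(\im E)^2$. Using (\ref{bint}) and setting $t=a\xi k$, we obtain
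\begin{align}
P_E(\re E,\im E)=\frac1{8\pi^2}\int_{-\infty}^\infty\!dp\int_0^\infty\frac{dq}q\,e^{-t}\Big\{&\chi(1+p^2)\frac{3+3t+t^2}{k^5}+\chi\frac{a^2\xi^2q^2}{k}\nonumber\\
&+\big[\chi(1+p^2)+2\xi q(a\sinh a-3\chi)\big]\frac{1+t}{k^3}\Big\},
\end{align}
with $\xi$ given by (\ref{polar}). This is the joint density left open in \cite{BFF}.

We finally turn to the figure of merit used in \cite{Gros2014}, the spatial standard deviation $\sigma_{\rm dB}$ of $10\log_{10}|E|^2$ for a single response. In principal axes, $|E|^2$ is proportional to $I\,|1+\nu e^{i\vartheta}|^2$, where $\nu=\tanh(\tau/2)$, $I$ is exponentially distributed, and $\vartheta$ is uniform and independent of $I$. The variance of $\ln I$ is $\pi^2/6$. The Fourier series of $\ln|1+\nu e^{i\vartheta}|^2$ shows that its variance is $2\,\mathrm{Li}_2(\nu^2)$, with $\mathrm{Li}_2(x)=\sum_{j\geq1}x^j/j^2$. Hence
\begin{equation}
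\sigma_{\rm dB}=\frac{10}{\ln10}\sqrt{\frac{\pi^2}6+2\,\mathrm{Li}_2\Big(\frac{\xi-1}{\xi+1}\Big)} .
\end{equation}
This value is common to the three Cartesian components, in line with the close values reported in \cite{Gros2014}. It increases from $5.57$ dB at $\xi=1$ to $9.65$ dB at $\xi=\infty$. It leaves the 5 to 6 dB window at $\xi_*\simeq1.292$, that is, at $|\rho|\simeq0.63$. \emph{The probability that an unstirred chaotic RC fails this requirement is therefore $T(\xi_*)$}, whatever the nature of the losses.

For homogeneous losses, (\ref{hom}) gives $\partial T/\partial a=-\chi s^2(\xi+1/a)e^{-a\xi}<0$. Each accepted failure probability $\varepsilon$ thus defines a unique overlap $d_\varepsilon$ through $T(\xi_*)=\varepsilon$, and by (\ref{overlap}) a lowest usable frequency
\begin{equation}
f_{\rm LUF}=c_0\left(\frac{d_\varepsilon\,Q}{8\pi\mathcal V}\right)^{1/3}.
\end{equation}
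For $\varepsilon=5\%$, this reads $f_{\rm LUF}\simeq0.53\,c_0(Q/\mathcal V)^{1/3}$. Table~\ref{tab} lists a few values of the closed formula (\ref{hom}).

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline
Modal overlap $d$ & 0.57 & 1.11 & 2.5 & 3.67 & 5.43\\
Probability that $\sigma_{\rm dB}>6$ dB & 0.77 & 0.50 & 0.14 & 0.05 & 0.01\\
Frequency (GHz) & 0.95 & 1.19 & 1.56 & 1.78 & 2.03\\
\hline
\end{tabular}
\caption{Failure probability $T(\xi_*)$ of an unstirred chaotic RC with homogeneous losses. The frequencies refer to the chamber of \cite{Gros2014}, with $\mathcal V=0.6996$ m$^3$ and $Q$ held at $10^3$.}
\label{tab}
\end{table}

These values separate two aspects of the proposal made in \cite{Gros2014}. The homogeneity and isotropy of the field follow from the ergodicity of the modes and hold at any overlap. The 5 to 6 dB requirement also depends on the losses, and at $d=0.57$ fewer than one response in four meets it. Once the cavity is fully chaotic, this proportion no longer depends on its shape.

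\section{Conclusion}

In this paper, we derived the distribution of the phase rigidity of the response of a chaotic cavity with time reversal symmetry, for any homogeneous absorption and any set of loss channels. The losses enter only through the function $F$, and the distribution is elementary when they are homogeneous. In that case we also gave the joint statistics of the complex field. The Gaussian response with unequal variances observed in \cite{Gros2014} is thereby described without any numerical input, and the LUF of an unstirred chaotic RC can be stated with a confidence level. Non-generic modes and direct paths between antennas lie outside the model, and we have not compared the formulae with simulations or measurements.

\end{document}
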